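# A short proof of the center-stable manifold theorem for line solitons of the Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamazaki proved that every unstable line soliton of the Zakharov–Kuznetsov equation on a cylinder has a $C^1$ center-stable manifold in the energy space, on which it is orbitally stable. This includes the critical speeds, where the linearized operator has an extra kernel. We give a short proof that treats all speeds together. Apart from textbook analysis, its only input is the well-posedness theorem of Molinet and Pilod.

## 1. Introduction

Consider
$$u_t+\partial_x(\Delta u+u^2)=0,\qquad (x,y)\in\mathbb R\times\mathbb T_L,\quad \mathbb T_L=\mathbb R/2\pi L\mathbb Z, \tag{1}$$
in the real space $H=H^1(\mathbb R\times\mathbb T_L)$, with norm $\|\cdot\|$. The mass and energy are $M(u)=\int u^2$ and $E(u)=\int(\frac12|\nabla u|^2-\frac13u^3)$. We use one result from the literature.

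**Well-posedness** (Molinet–Pilod [MP, Theorems 1.2 and 1.3]). *For each $u_0\in H$, equation (1) has a solution $u\in C(\mathbb R;H)$ with $u(0)=u_0$, unique among those lying locally in time in the Bourgain space $X^{1,\frac12+}$. It conserves $M$ and $E$. For each $T>0$ the map $u_0\mapsto u$ is smooth from $H$ to $C([-T,T];H)$.*

In [MP] the period is fixed and smoothness is stated on a short forward time interval. Scaling, the symmetry $(t,x)\mapsto(-t,-x)$ and iteration give the form above. Thus the flow $U(t)$ is a group of diffeomorphisms of $H$. It commutes with the translations $\tau_qu=u(\cdot-q,\cdot)$.

The line soliton of speed $c$ is $Q_c(x-ct)$, where $Q_c(x)=\frac{3c}2\operatorname{sech}^2(\sqrt c\,x/2)$. Fix $c$ and put
$$Q=Q_c,\qquad \operatorname{dist}(u)=\inf_q\|u-\tau_qQ\|,\qquad N_\varepsilon=\{u:\operatorname{dist}(u)<\varepsilon\},$$
$$\mathbb L=-\Delta+c-2Q,\qquad A=\partial_x\mathbb L,\qquad \beta(v,w)=\langle\mathbb Lv,w\rangle .$$
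Let $X^\pm$ be the space of real functions in the sum of the generalized eigenspaces of $A$ with $\pm\operatorname{Re}\lambda>0$, and let
$$X^{cs}=\{v\in H:\ \beta(v,F)=0\text{ for all }F\in X^-\}.$$
Set $\nu=\sqrt{5c}\,L/2$ and $d=2\,\#\{n\in\mathbb Z:0<n<\nu\}$. The speed $c$ is *critical* if $\nu\in\mathbb Z$.

**Theorem.** *Let $c>4/(5L^2)$. There is an embedded $C^1$ submanifold $\mathcal M\subset H$, containing every $\tau_qQ$, with the following properties.*

1. *The codimension of $\mathcal M$ is $d=\dim X^+$.*
2. *$\tau_qU(t)\mathcal M\subset\mathcal M$ for $q\in\mathbb R$ and $t\ge0$.*
3. *$\mathcal M$ is normal to $X^+$ at $Q$: $T_Q\mathcal M=X^{cs}$ and $H=X^+\oplus X^{cs}$.*
4. *For every $\varepsilon>0$ there is $\delta>0$ such that $U(t)(\mathcal M\cap N_\delta)\subset\mathcal M\cap N_\varepsilon$ for all $t\geq0$.*
5. *There is $\varepsilon_0>0$ such that every $u\in N_{\varepsilon_0}\setminus\mathcal M$ satisfies $U(t)u\notin N_{\varepsilon_0}$ for some $t>0$.*

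*More precisely, with $\theta=\frac12$ if $c$ is critical and $\theta=1$ otherwise,*
$$\sup_{t\ge0}\operatorname{dist}(U(t)u)\le C\operatorname{dist}(u)^\theta\qquad(u\in\mathcal M). \tag{2}$$

Statements 1–5 are Theorem 1.1 of [Y4], with the misprints in the speed threshold and the codimension formula corrected. The space $X^{cs}$ is the kernel of the unstable spectral projection of [Y4]. It is the orthogonal complement of $X^+$ for the energy norm used there.

### Previous results

Yamazaki showed that $Q_c$ is orbitally stable exactly when $c\le 4/(5L^2)$ [Y2]. He proved the theorem for noncritical speeds in [Y3] and for critical speeds in [Y4]. To my knowledge this is the only existing proof. It has four parts:

- A cut-off, modulated equation is solved in Bourgain spaces.
- A graph transform is shown to contract, using a variant of the Nakanishi–Schlag mobile distance [NS]. That device compensates for the fact that $q\mapsto\tau_qu$ is not Lipschitz in $H$.
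- Stability at critical speeds is obtained by modulating around a bifurcating branch of solitary waves. This needs a fourth-order expansion from [Y1, Y2], graphs vanishing to an order greater than $3/2$, and a bootstrap.
- $C^1$ regularity is proved by a separate analysis of the linearized equation, following [KNS].

For supercritical gKdV, Jin, Lin and Zeng [JLZ] replace the mobile distance by bundle coordinates, together with smoothing estimates in those coordinates.

### What is new

The contribution is the proof, with (2) as a by-product. It needs no modified equation, space-time estimates beyond the quoted theorem, mobile distance, graph transform or bifurcation theory. It uses no result from [Y1]–[Y4]. We study directly the set of solutions that stay near the soliton orbit, using three observations.

- The unstable projection almost commutes with small translations, and it annihilates every $\tau_qQ$. So two solutions can be compared in one common frame, in the ordinary $H^1$ norm. A single cone estimate then gives both uniqueness and $C^1$ regularity (Section 5).
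- The extra kernel elements and their squares contain no unstable transverse frequency. So they do not force the hyperbolic modes, and the bootstrap disappears (Lemma 5).
- The degenerate energy inequality follows from one quadratic corrector. Its sign comes down to $\frac1{210}>\frac1{240}$ (Lemma 4).

The general tools are classical. Combining Ważewski's retraction argument with invariant cones goes back at least to McGehee [Mc]; see [BJ] for cones in PDE. Topological shooting near unstable solitons appears in [CMM], and is combined with difference estimates in [N]. The linear facts in Section 2 are known [Y2, Y3, P, LZ], and we include proofs for completeness. The proof of Lemma 1 is in the spirit of [RT]. Quadratic correctors like that of Lemma 4, including the explicit function $\phi$ used there, appear in Pelinovsky's normal form analysis [P].

## 2. The linearized equation

The scaling $u\mapsto\mu^2u(\mu^3t,\mu x,\mu y)$ changes $(c,L)$ to $(\mu^2c,L/\mu)$, and the theorem is unaffected by passing to an equivalent norm. So we assume
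$$c=4,\qquad Q=6s^2,\qquad s=\operatorname{sech}x,\qquad \nu=\sqrt5L .$$
We give $\mathbb T_L$ total measure one, write $(\cdot,\cdot)$ and $\perp$ for the $L^2$ product and orthogonality, and take $\|v\|^2=\int(|\nabla v|^2+4v^2)$. Constants depend only on $L$. The open ball in $H$ with center $Q$ and radius $r$ is $B_r$.

The conserved action $S=E+2M$ satisfies
$$S(Q+v)-S(Q)=\tfrac12\beta(v,v)-\tfrac13\textstyle\int v^3. \tag{3}$$
The operator $\mathcal L=-\partial_x^2+4-12s^2$ on the line has essential spectrum $[4,\infty)$, and
$$\mathcal Ls^n=(4-n^2)s^n+(n^2+n-12)s^{n+2}. \tag{4}$$
We have $\mathcal Ls^3=-5s^3$ and $\mathcal LQ'=0$. By Sturm's theorem, $-5$ and $0$ are simple and are the only nonpositive eigenvalues. Let $Y=\partial_cQ_c|_{c=4}$. Differentiating $-Q_c''+cQ_c=Q_c^2$ and $\int Q_c^2=6c^{3/2}$ gives
$$\mathcal LY=-Q,\qquad (Y,Q)=9. \tag{5}$$

A function has *frequency* $k\ge0$ if it has the form $f_1(x)\cos ky+f_2(x)\sin ky$, where $k\in L^{-1}\mathbb Z$. On such functions $\mathbb L$ acts as $\mathcal L_k=\mathcal L+k^2$. Distinct frequencies are orthogonal for both $(\cdot,\cdot)$ and $\beta$. Hence $\mathbb L$ has exactly $d+1$ negative eigenvalues, counted with multiplicity, and
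$$\ker\mathbb L=\mathbb RQ'\oplus Z,\qquad Z=\begin{cases}\operatorname{span}\{s^3\cos\sqrt5y,\ s^3\sin\sqrt5y\}&\text{in the critical case},\\ \{0\}&\text{otherwise.}\end{cases}$$

**Lemma 1.** *For $1\le j\le d$ there are $\lambda_j>0$ and $F_j^\pm\in H^\infty$, with frequency in $(0,\sqrt5)$, such that*
$$AF_j^\pm=\pm\lambda_jF_j^\pm,\qquad \beta(F_i^\pm,F_j^\pm)=0,\qquad\beta(F_i^+,F_j^-)=\delta_{ij},$$
*and $F_j^-(x,y)=-F_j^+(-x,y)$.*

*Proof.* Fix $0<k<\sqrt5$. On odd functions $\mathcal L\ge0$. So for odd $f$ we have $(\mathcal L_kf,f)\simeq\|f\|_{H^1}^2$ and, by duality, $(\mathcal L_k^{-1}f,f)\simeq\|f\|_{H^{-1}}^2$. On $L^2_{\rm odd}(\mathbb R)$ consider the self-adjoint operators
$$\mathcal T_\mu=-\partial_x\mathcal L_k\partial_x+\mu\mathcal L_k^{-1},\qquad\mu\ge0,$$
with domain $H^4_{\rm odd}$.

The bottom of the spectrum is continuous in $\mu$. It is negative at $\mu=0$, because $(\mathcal L_ks^3,s^3)<0$ and $\partial_xH^4_{\rm odd}$ is dense in $H^1_{\rm even}$. It is nonnegative for large $\mu$, because
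$$(\mathcal L_kf',f')\ge\|f''\|_{L^2}^2-8\|f'\|_{L^2}^2\ge-C\|f\|_{H^{-1}}^2 .$$
So it vanishes at some $\mu=\lambda^2$ with $\lambda>0$.

This $\mathcal T_\mu$ is a relatively compact perturbation of the Fourier multiplier $\xi^2(\xi^2+4+k^2)+\mu(\xi^2+4+k^2)^{-1}$, whose infimum is positive. By Weyl's theorem $\mathcal T_\mu f=0$ for some odd $f\neq0$, and $f\in H^\infty$ by elliptic regularity. The even function $e=f'/\lambda$ and the odd function $o=\mathcal L_k^{-1}f$ satisfy
$$\partial_x\mathcal L_ko=\lambda e,\qquad\partial_x\mathcal L_ke=\lambda o,\qquad(\mathcal L_ko,o)=-(\mathcal L_ke,e)>0,\qquad (\mathcal L_ko,e)=0 .$$
Take for $F_j^\pm$ the functions $(o\pm e)\cos ky$ and $(o\pm e)\sin ky$ with $k\in L^{-1}\mathbb Z\cap(0,\sqrt5)$, suitably normalized. ∎

Define $\Lambda^\pm:H\to\mathbb R^d$ and complementary projections $P,\bar P$ by
$$\Lambda_j^\pm v=\beta(v,F_j^\mp),\qquad Pv=\sum_j(\Lambda_j^+v)F_j^+,\qquad\bar P=1-P .$$

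**Lemma 2.** *Let $\ell(v)=(v,Q)^2+|\Lambda^+v|^2+|\Lambda^-v|^2$. There is $C$ such that*
$$C^{-1}\|v\|^2\le\beta(v,v)+C\ell(v)\qquad\text{for all }v\in H,\ v\perp\ker\mathbb L .$$

*Proof.* Otherwise there are $v_n\perp\ker\mathbb L$ with $\|v_n\|=1$ and $\beta(v_n,v_n)+n\ell(v_n)<1/n$. Pass to a weak limit $v$. We have $\beta(v_n,v_n)=1-2\int Qv_n^2$ and $\int Qv_n^2\to\int Qv^2$. Therefore $v\ne0$, $\beta(v,v)\le0$, $\ell(v)=0$ and $v\perp\ker\mathbb L$.

By (5) and Lemma 1, $\beta$ is negative definite on the $(d+1)$-dimensional span of $Y$ and the $F_j^+-F_j^-$. Since $\ell(v)=0$, the vector $v$ is $\beta$-orthogonal to this span. Adding $v$ and $\ker\mathbb L$ to the span gives a space of dimension $d+2+\dim\ker\mathbb L$ on which $\beta\le0$. This exceeds the number of nonpositive eigenvalues of $\mathbb L$, a contradiction. ∎

The flow in the moving frame, $\Phi_t=\tau_{-4t}U(t)$, fixes $Q$. Its derivatives $V(t)=D\Phi_t(Q)$ form a group of bounded operators on $H$.

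**Lemma 3.** *We have $V(t)F_j^\pm=e^{\pm\lambda_jt}F_j^\pm$, $PV(t)=V(t)P$, and*
$$\|V(t)v\|\le C(1+t)\|v\|\qquad(v\in\ker P,\ t\ge0). \tag{6}$$
*Moreover $X^\pm=\operatorname{span}\{F_j^\pm\}$. Hence $X^+=\operatorname{ran}P$ and $X^{cs}=\ker P$.*

*Proof.* Differentiate the time-integrated equation for $\Phi_tu$, which holds in $H^{-2}$, with respect to $u$. This gives $\partial_tV(t)v=AV(t)v$ in $H^{-2}$. Expanding $M\circ\Phi_t=M$ to first order and $S\circ\Phi_t=S$ to second order at $Q$ gives
$$(V(t)v,Q)=(v,Q),\qquad\beta(V(t)v,V(t)w)=\beta(v,w). \tag{7}$$

Let $\psi\in C^1(\mathbb R;H^\infty)$ solve $\psi_t=A\psi$. We claim that $\psi(t)=V(t)\psi(0)$. Since $\mathbb L\partial_x\mathbb L$ is skew-symmetric, $\beta(\psi(t),V(t)v)$ is constant for every $v$. By (7) and the surjectivity of $V(t)$, the difference $\psi(t)-V(t)\psi(0)$ lies in $\ker\mathbb L$. It solves the linear equation, so its time derivative vanishes, and the claim follows.

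In particular $V(t)F_j^\pm=e^{\pm\lambda_jt}F_j^\pm$. Then (7) gives $\Lambda_j^\pm V(t)=e^{\pm\lambda_jt}\Lambda_j^\pm$, so $P$ commutes with $V(t)$.

Let $Pv=0$ and $t\ge0$, and let $v^\perp(t)$ be the component of $V(t)v$ orthogonal to $\ker\mathbb L$. Neither $\beta$ nor $\ell$ depends on the kernel component, so Lemma 2 and (7) give $\|v^\perp(t)\|\lesssim\|v\|$. For each $f$ in a fixed basis of $\ker\mathbb L$,
$$\tfrac d{dt}(V(t)v,f)=-\beta(v^\perp(t),\partial_xf)=O(\|v\|).$$
This proves (6).

Finally, let $F$ be a generalized eigenfunction of $A$ with $\operatorname{Re}\lambda>0$. Treating each frequency separately, we may assume $F\in H^\infty$ by ODE regularity. By the claim, $\bar PV(t)F$ is $e^{\lambda t}$ times a polynomial in $t$, so (6) forces $\bar PF=0$. This identifies $X^+$. The reflection $x\mapsto-x$ anticommutes with $A$ and identifies $X^-$. ∎

## 3. The energy inequality and the hyperbolic modes

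From now on $\epsilon>0$ is a small fixed number. We impose finitely many smallness conditions on it, here and in Section 5, each depending only on $L$.

We modulate only the position. The function $(u,\rho)\mapsto(u,\tau_\rho Q')$ is smooth on $H^{-2}\times\mathbb R$. It vanishes at $(Q,0)$, where its $\rho$-derivative is nonzero. The implicit function theorem and translation invariance give a continuous $\rho:N_\epsilon\to\mathbb R$, with $\rho(Q)=0$ and $\rho(\tau_qu)=\rho(u)+q$, such that
$$v=\tau_{-\rho(u)}u-Q\quad\text{satisfies}\quad v\perp Q',\qquad\|v\|\simeq\operatorname{dist}(u).$$
On $B_\epsilon$, $\rho(u)$ is the unique small zero of $(u,\tau_\rho Q')$, so it depends only on the $y$-average of $u$. Solutions are $C^1$ in time with values in $H^{-2}$, so $\rho$ is $C^1$ along them.

Write $v=\zeta+w$ with $\zeta\in Z$ and $w\perp\ker\mathbb L$. Define continuous functions on $N_\epsilon$ by
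$$a^\pm=\Lambda^\pm v,\qquad\mathcal E=|S(u)-S(Q)|^{1/2}+|M(u)-M(Q)|,\qquad m=\max\{\mathcal E,|a^+|,|a^-|\}.$$
The quantity $\mathcal E$ is conserved.

**Lemma 4.** *On $N_\epsilon$ we have $\|w\|+\|\zeta\|^2\lesssim m$. Consequently*
$$m\lesssim\operatorname{dist}(u)\lesssim m^\theta. \tag{8}$$

*Proof.* **The corrector.** In the critical case write $\zeta=\sqrt b\,s^3\cos\vartheta$, with $\vartheta=\sqrt5y+\vartheta_0$ and $b\simeq\|\zeta\|^2$. Then $\zeta^2=\frac b2s^6(1+\cos2\vartheta)$. The integrals $I_n=\int_{\mathbb R}s^n$ satisfy $I_2=2$ and $I_{n+2}=\frac n{n+1}I_n$, so
$$I_4=\tfrac43,\quad I_6=\tfrac{16}{15},\quad I_8=\tfrac{32}{35},\quad I_{10}=\tfrac{256}{315},\quad I_{12}<1 .$$
By these values and (4), the function $\phi=s^4-2s^2$ satisfies
$$\mathcal L\phi=8s^6,\qquad(\phi,s^2)=-\tfrac85,\qquad(\phi,s^6)=-\tfrac{64}{63}.$$
Put
$$\chi=b(\chi_0+\chi_2\cos2\vartheta),\qquad\chi_0=\tfrac1{16}\phi+\tfrac1{27}Y,\qquad\chi_2=\tfrac12(\mathcal L+20)^{-1}s^6 .$$
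By (5), $\mathcal L\chi_0=\frac12s^6-\frac1{27}Q$ and $(Q,\chi_0)=-\frac35+\frac13=-\frac4{15}$. Since $(\zeta,\zeta)=\frac8{15}b$, we get
$$\mathbb L\chi=\zeta^2-\tfrac b{27}Q,\qquad2(Q,\chi)+(\zeta,\zeta)=0. \tag{9}$$
Next,
$$(s^6,\chi_0)=\tfrac18(\phi,\mathcal L\chi_0)=-\tfrac4{63}+\tfrac2{45}=-\tfrac2{105}.$$
Since $\mathcal L+20\ge15$, we also have $(s^6,\chi_2)\le I_{12}/30<1/30$. By (9),
$$\tfrac12\beta(\chi,\chi)-(\zeta^2,\chi)=-\tfrac12(\zeta^2,\chi)-\tfrac b{54}(Q,\chi)=\gamma b^2,$$
where
$$\gamma=-\tfrac14(s^6,\chi_0)-\tfrac18(s^6,\chi_2)-\tfrac1{54}(Q,\chi_0)>\tfrac1{210}-\tfrac1{240}+\tfrac2{405}>0 .$$
In the noncritical case $\zeta=0$, and we simply put $b=0$ and $\chi=0$.

**The estimate.** Let $\eta=w-\chi$ and $R=\|w\|+b\simeq\|\eta\|+b$. The function $\chi$ is even in $x$ and contains only the frequencies $0$ and $2\sqrt5$. Hence $\eta\perp\ker\mathbb L$ and $\Lambda^\pm\eta=a^\pm$. By (9), $M(u)-M(Q)=2(Q,\eta)+(w,w)$, so
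$$|(Q,\eta)|\lesssim m+\|v\|R .$$
Using (3), $\mathbb L\zeta=0$, $\int\zeta^3=0$ and then (9), we find
$$\begin{aligned}S(u)-S(Q)&=\tfrac12\beta(w,w)-(\zeta^2,w)+O(\|v\|R^2)\\&=\tfrac12\beta(\eta,\eta)+\gamma b^2-\tfrac b{27}(Q,\eta)+O(\|v\|R^2).\end{aligned}$$
Lemma 2 applied to $\eta$ now gives $R^2\lesssim m^2+mR+\|v\|R^2$. For small $\epsilon$ this yields $R\lesssim m$.

The second inequality in (8) follows from $\operatorname{dist}(u)\le\|w\|+\|\zeta\|$. The first follows from (3) and the definition of $m$. ∎

**Lemma 5.** *Let $\lambda_*=\min_j\lambda_j$. Along a solution in $N_\epsilon$, whenever $a^\pm\ne0$,*
$$\pm\frac d{dt}|a^\pm|\ge\lambda_*\Big(|a^\pm|-\frac m2\Big). \tag{10}$$

*Proof.* With $\omega=\dot\rho-4$, equation (1) becomes
$$v_t=\partial_x\big(\mathbb Lv-v^2+\omega(Q+v)\big)\quad\text{in }H^{-2}.$$
Pairing with $Q'$ gives $|\omega|\lesssim\|v\|$. Pairing with $\mathbb LF_j^\mp$ gives
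$$\pm\dot a_j^\pm=\lambda_ja_j^\pm-\lambda_j\big(v^2-\omega(Q+v),F_j^\mp\big).$$
The functions $Q$, $\zeta$ and $\zeta^2$ contain only the frequencies $0$, $\sqrt5$ and $2\sqrt5$, so they are orthogonal to $F_j^\mp$. By Lemma 4 the last inner product is therefore
$$(2\zeta w+w^2-\omega w,F_j^\mp)=O(\|v\|\,\|w\|)=O(\epsilon m).$$
This gives (10) for small $\epsilon$. ∎

## 4. Trapped solutions: stability and existence

Let
$$\mathcal W=\{u\in H:\ U(t)u\in N_\epsilon\text{ for all }t\ge0\}.$$
This set contains $Q$. It is invariant under translations and under $U(t)$ for $t\ge0$.

**Lemma 6.** *Estimate (2) holds for every $u\in\mathcal W$.*

*Proof.* Suppose $|a^+|>\max\{\mathcal E,|a^-|\}$ at some time. As long as this holds, $|a^+|=m$ grows exponentially by (10). Since $a^+$ is bounded on $N_\epsilon$, there is a first later time $t_1$ at which equality holds. At that time still $|a^+|>\mathcal E$, so $|a^+|=|a^-|=m>0$. By (10), $|a^+|-|a^-|$ has positive derivative at $t_1$. This is impossible, since it is positive just before $t_1$ and zero at $t_1$.

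Hence $m=\max\{\mathcal E,|a^-|\}$ for all $t\ge0$. By (10), $m$ decreases whenever it exceeds the constant $\mathcal E$. So $m(t)\le m(0)$, and (8) gives (2). ∎

**Lemma 7.** *There is $\delta_0>0$ such that for every $z\in X^{cs}$ with $\|z\|<\delta_0$, some $p\in X^+$ satisfies $Q+z+p\in\mathcal W\cap B_\epsilon$.*

*Proof.* Elements of $X^+$ have zero $y$-average. So for small $z$ and $p$,
$$a^+(Q+z+p)=\Lambda^+\tau_{-\rho(Q+z)}(z+p).$$
The right side is affine in $p$, with coefficients continuous in $z$. At $z=0$ it is the isomorphism $\Lambda^+:X^+\to\mathbb R^d$. For small $z$ it therefore takes each value $\alpha\in\mathbb R^d$ at a unique $p(z,\alpha)$, which is continuous in $(z,\alpha)$. Put $u_{z,\alpha}=Q+z+p(z,\alpha)$.

For $p\in X^+$ we have $\beta(p,p)=0$, $(Q,p)=0$ and $\Lambda^-p=0$. Thus at $u_{0,\alpha}$, with $\alpha$ small, $a^-=0$ and $\mathcal E\lesssim|\alpha|^{3/2}$. Choose first $h>0$ and then $\delta_0>0$ small. By (8), continuity, and compactness of the ball $|\alpha|\le h$, we can arrange that:

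- every $u\in N_\epsilon$ with $m\le h$ lies in $N_{\epsilon/2}$;
- for $\|z\|<\delta_0$ and $|\alpha|\le h$, the point $u_{z,\alpha}$ lies in $B_\epsilon$ and has $a^+=\alpha$, $|a^-|<h$ and $\mathcal E<h$.

Fix such a $z$, and suppose that no $u_{z,\alpha}$ with $|\alpha|\le h$ lies in $\mathcal W$. Then each of these solutions has a first time $t_\alpha\ge0$ at which $m=h$, and it stays in $N_{\epsilon/2}$ up to that time. We have $\mathcal E<h$, and (10) prevents $|a^-|$ from reaching $h$ from below at $t_\alpha$. Hence $|a^+|=h$ at $t_\alpha$, and $\frac d{dt}|a^+|>0$ there by (10).

So $m<h$ on $[0,t_\alpha)$ and $m>h$ just after $t_\alpha$. By continuity of the flow, $t_\alpha$ is continuous in $\alpha$. Also $t_\alpha=0$ when $|\alpha|=h$. Thus $\alpha\mapsto a^+(U(t_\alpha)u_{z,\alpha})$ is a continuous retraction of a closed ball in $\mathbb R^d$ onto its boundary. This contradicts Brouwer's theorem. ∎

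## 5. Trapped solutions: uniqueness and regularity

By Lemma 3 we can fix a large $T$ and a number $K\ge1$ such that $V=V(T)$ satisfies
$$\|VPf\|\ge4K\|Pf\|,\qquad\|V\bar Pf\|\le K\|\bar Pf\|\qquad(f\in H).$$
Write $\Phi=\Phi_T$ and
$$[f]=\max\{\|Pf\|,\|\bar Pf\|\},\qquad\mathcal C=\{f:\|\bar Pf\|\le\|Pf\|\}.$$
Note that $\|f\|\le2[f]$. Call an operator *admissible* if it has the form $\tau_\sigma W$ with $|\sigma|\le\kappa$ and $\|W-V\|\le\kappa$, where $\kappa>0$ is fixed by the next lemma.

**Lemma 8.** *If $\kappa$ is small, every admissible operator $\mathcal D$ satisfies:*

- *(a) $\|\bar P\mathcal Df\|\le2K[f]$ for all $f\in H$;*
- *(b) if $f\in\mathcal C$, then $\|P\mathcal Df\|\ge3K\|Pf\|$ and $\mathcal Df\in\mathcal C$.*

*Proof.* The projection $P$ has finite rank and is built from $H^\infty$ functions. So $P\tau_\sigma$ and $\tau_\sigma P$ both tend to $P$ in operator norm as $\sigma\to0$. Since $P$ commutes with $V$, for small $\kappa$ we get
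$$\|P\mathcal D-\tau_\sigma VP\|\le\tfrac12,\qquad\|\bar P\mathcal D-\tau_\sigma V\bar P\|\le\tfrac12 .$$
As $\tau_\sigma$ is an isometry,
$$\|P\mathcal Df\|\ge4K\|Pf\|-[f],\qquad\|\bar P\mathcal Df\|\le K\|\bar Pf\|+[f].$$
Both claims follow. ∎

Choose $r>0$ with $\|D\Phi-V\|\le\kappa$ on $B_r$. Averaging $D\Phi$ along a segment shows that, for $u,\tilde u\in B_r$ and $|\sigma|\le\kappa$,
$$\tau_\sigma\Phi(\tilde u)-\tau_\sigma\Phi(u)=\mathcal D(\tilde u-u)\quad\text{with $\mathcal D$ admissible}. \tag{11}$$

Our last two conditions on $\epsilon$ are $(1+4\|P\|)\epsilon\le r$ and
$$u\in B_\epsilon\ \text{ and }\ \tau_\sigma\Phi(u)\in B_\epsilon\quad\Longrightarrow\quad|\sigma|\le\kappa .$$
The implication holds for small $\epsilon$, because its hypotheses give $\|\tau_\sigma Q-Q\|\le\|\Phi(u)-Q\|+\epsilon\lesssim\epsilon$.

Given $u\in\mathcal W\cap B_\epsilon$, we can thus choose successively $\sigma_n\in[-\kappa,\kappa]$ so that the maps
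$$\Psi_0=\mathrm{id},\qquad\Psi_{n+1}=\tau_{\sigma_n}\circ\Phi\circ\Psi_n$$
satisfy $\Psi_n(u)\in B_\epsilon$ for all $n$. We call $(\Psi_n)$ a *frame* for $u$. For $u=Q$ we take $\sigma_n=0$. The $\sigma_n$ are held fixed when $\Psi_n$ is applied to other data. So each $\Psi_n$ is a smooth map of $H$, and it sends $\mathcal W$ into $\mathcal W$.

**Lemma 9.** *If $u\in\mathcal W\cap B_\epsilon$ and $\tilde u\in\mathcal W$, then $\|P(\tilde u-u)\|\le\|\bar P(\tilde u-u)\|$.*

*Proof.* Take a frame for $u$ and put $f_n=\Psi_n(\tilde u)-\Psi_n(u)$. Both terms lie in $N_\epsilon$, and $P\tau_qQ=0$ for every $q$ because $\tau_qQ$ has frequency $0$. Hence
$$\|Pf_n\|\le2\|P\|\epsilon\quad\text{for all }n. \tag{12}$$
If $f_n\in\mathcal C$, then $\|f_n\|\le4\|P\|\epsilon$, so $\Psi_n(\tilde u)\in B_r$. By (11) and Lemma 8(b), $f_{n+1}\in\mathcal C$ and $\|Pf_{n+1}\|\ge3K\|Pf_n\|$.

If the lemma failed, we would have $f_0\in\mathcal C$ and $Pf_0\ne0$. Induction would then give $\|Pf_n\|\to\infty$, contradicting (12). ∎

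By Lemmas 7 and 9, for each $z\in X^{cs}$ with $\|z\|<\delta_0$ there is exactly one $g(z)\in X^+$ such that
$$\Gamma(z):=Q+z+g(z)\in\mathcal W .$$
Moreover $\Gamma(z)\in B_\epsilon$, the map $g$ is $1$-Lipschitz, and $g(0)=0$.

**Lemma 10.** *The map $g$ is $C^1$, and $Dg(0)=0$.*

*Proof.* Fix $z_0$, a frame for $u=\Gamma(z_0)$, and $n\ge1$. Let $J=P\,D\Psi_n(u):H\to X^+$. The operator $D\Psi_n(u)$ is a product of $n$ admissible operators, and $X^+\subset\mathcal C$. So Lemma 8(b) gives
$$\|Jp\|\ge(3K)^n\|p\|\qquad(p\in X^+). \tag{13}$$
As $X^+$ is finite-dimensional, $J|_{X^+}$ is invertible. Put $G_n=-(J|_{X^+})^{-1}J|_{X^{cs}}$.

Let $z,z'$ lie in a small open neighborhood $O_n$ of $z_0$, and put $f_j=\Psi_j(\Gamma(z))-\Psi_j(\Gamma(z'))$. By continuity, both terms lie in $\mathcal W\cap B_\epsilon$ for $j\le n$. So $[f_j]=\|\bar Pf_j\|$ by Lemma 9. Then (11) and Lemma 8(a) give
$$\|Pf_n\|\le[f_n]\le(2K)^n\|z-z'\|.$$
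Since $\Psi_n$ is $C^1$ and $\|f_0\|\le2\|z-z'\|$, we may shrink $O_n$ so that $\|Pf_n-Jf_0\|\le\|z-z'\|$. By the definition of $G_n$,
$$Jf_0=J\big(g(z)-g(z')-G_n(z-z')\big).$$
Now (13) yields
$$\|g(z)-g(z')-G_n(z-z')\|\le2\left(\tfrac23\right)^n\|z-z'\|\qquad(z,z'\in O_n). \tag{14}$$

Comparing (14) for two indices gives $\|G_n-G_l\|\le2(\frac23)^n+2(\frac23)^l$. So $G_n$ converges in operator norm, and by (14) its limit is the Fréchet derivative of $g$ at $z_0$. As $z_0$ was arbitrary, $g$ is differentiable everywhere. Then (14) gives $\|Dg(z)-G_n\|\le2(\frac23)^n$ on $O_n$, so $Dg$ is continuous at $z_0$.

For $z_0=0$ we have $J=V^nP$, so every $G_n$ is zero. ∎

## 6. Proof of the theorem

Choose $0<\varepsilon_0\le\epsilon$ with $\|\bar P\|\varepsilon_0\le\delta_0$. Then $\mathcal W\cap B_{\varepsilon_0}$ is the part of the $C^1$ graph $\{\Gamma(z)\}$ that lies in $B_{\varepsilon_0}$. Each $\tau_q$ is a linear isometry preserving $\mathcal W$. Hence $\mathcal W_0=\mathcal W\cap N_{\varepsilon_0}$ is an embedded $C^1$ submanifold of codimension $d$. It contains every $\tau_qQ$, and $T_Q\mathcal W_0=X^{cs}$. Define
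$$\mathcal M=\bigcup_{t\ge0}U(t)\mathcal W_0\subset\mathcal W .$$

For $t\ge0$ the set
$$\Omega_t=\{u:\ U(-t)u\in N_{\varepsilon_0},\ \ U(-t')u\in N_\epsilon\text{ for }0\le t'\le t\}$$
is open in $H$, and $\mathcal M\cap\Omega_t=\mathcal W\cap\Omega_t=U(t)\mathcal W_0$. These open sets cover $\mathcal M$, and each $U(t)$ is a diffeomorphism. So $\mathcal M$ is an embedded $C^1$ submanifold of codimension $d$, equal to $\mathcal W_0$ in $N_{\varepsilon_0}$.

Together with Lemma 3, this proves statements 1 and 3. Statement 2 holds by construction. Lemma 6 gives (2), and hence statement 4. Finally, if $u\in N_{\varepsilon_0}\setminus\mathcal M$, then $u\notin\mathcal W$. Its solution therefore leaves $N_\epsilon\supset N_{\varepsilon_0}$ at some positive time, which is statement 5. ∎

**Remark.** If $0<c\le4/(5L^2)$, then $d=0$, and Lemmas 2 and 4 hold with $m=\mathcal E$ conserved. So (8) also gives the orbital stability theorem of [Y2], endpoint included. In that range the theorem holds with the open set $\mathcal M=\bigcup_{t\ge0}U(t)N_\delta$ for small $\delta$.
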